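\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\T{\mathbb{T}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\hK{\widehat K}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cU{\mathcal U}
\newcommand\cW{\mathcal W}

\begin{document}

\title{Sections of plane self-similar sets in every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the exact dimension of sections of self-similar sets in prescribed directions and by prescribed lines. Let $K\subset\R^2$ be a self-similar set of dimension $s>1$ with dense rotations and the open set condition, whose projections are those of its convex hull, as happens when $K$ is connected. If the rotation angles are commensurable, or satisfy a Diophantine condition, then in every direction almost every line that meets $K$ does so in a set of Hausdorff and box dimension $s-1$. For these sets this answers questions of Falconer and Jin. When the similarities share their linear part we prove a rigidity theorem: if all lines through the interior of the convex hull meet $K$ in uncountable sets, then each of them meets $K$ in a set of dimension exactly $s-1$. Thus the upper bound of Shmerkin and Wu is attained by every such line.
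\end{abstract}

\maketitle

\section{Introduction}

The classical theory of sections of fractals concerns typical lines. For $\omega\in\T=\R/\Z$ and $x\in\R$ write
\[
\pi_\omega(z)=\langle z,(\cos2\pi\omega,\sin2\pi\omega)\rangle,\qquad L(\omega,x)=\pi_\omega^{-1}(x).
\]
Let $K\subset\R^2$ be compact with $\dim_HK=s>1$. Marstrand \cite{Mar} showed that in each direction almost every section $K\cap L(\omega,x)$ has dimension at most $s-1$, and that for almost every $\omega$
\begin{equation}\label{weak}
\mathcal L\{x:\dim_H(K\cap L(\omega,x))\ge s-1-\epsilon\}>0\quad\text{for all }\epsilon>0,
\end{equation}
where $\mathcal L$ is Lebesgue measure. In the terminology of Furstenberg \cite{Fur08}, $\pi_\omega$ is \emph{dimension conserving} if, for some $\Delta\geq0$,
\[
\Delta+\dim_H\{x:\dim_H(K\cap L(\omega,x))\ge\Delta\}\ge\dim_HK .
\]
For general sets no lower bound is available in a prescribed direction, still less for a prescribed line. One hopes for more from self-similar sets.

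Consider an iterated function system (IFS)
\[
\mathcal I=\{f_i=r_iR_{\theta_i}\cdot+a_i\}_{i=1}^m ,
\]
where $0<r_i<1$ and $R_\theta$ is rotation through $2\pi\theta$. Let $K=\bigcup_if_i(K)$ be its attractor and $\hK$ the convex hull of $K$. We assume throughout that the open set condition (OSC) holds and that $s=\dim_HK>1$, so that $\sum r_i^s=1$; see \cite{Fal}. The IFS has \emph{dense rotations} if some $\theta_i$ is irrational, and is \emph{homogeneous} if the $f_i$ have the same linear part. It satisfies the \emph{projection condition} if $\pi_\omega K=\pi_\omega\hK$ for all $\omega$. Connected sets have this property, as do many totally disconnected ones.

Under dense rotations every projection of $K$ has dimension $1$ \cite{PS,HS}, but sections are less well understood. Falconer and Jin \cite{FJ}, building on Shmerkin and Solomyak \cite{SS}, proved \eqref{weak} outside a set of directions of dimension $0$. Under the projection condition they showed that, in every direction, the $x$ for which the section has \emph{lower box} dimension greater than $s-1-\epsilon$ form a set of dimension $1$. They asked whether Hausdorff dimension may be used here, whether $\epsilon$ may be removed, and whether the two dimensions of a section can differ.

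Since then, Shmerkin \cite{Sh} and Wu \cite{Wu} have shown that for a homogeneous IFS with dense rotations \emph{no} section has upper box dimension above $s-1$; Austin \cite{Aus} gave a short proof of the corresponding conjecture of Furstenberg \cite{Fur70}. Lower bounds are more delicate. Rapaport found a homogeneous self-similar measure with dense rotations whose projections are singular and fail to conserve dimension in a residual set of directions \cite{Rap17}, although this does not happen for typical linear parts \cite{Rap20}. Recently Jin and Sahlsten proved that typical sections have the expected dimension for all projections of sets with dense rotations in $\R^d$, $d\ge3$ \cite{JS1}. They also gave Diophantine conditions under which this holds in the plane \cite{JS2}. They need no projection condition.

In this paper we answer the first two questions of Falconer and Jin whenever one of the following holds.
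\begin{itemize}
\item[(R1)] The angles are \emph{commensurable}: there are an irrational $\alpha$, an integer $q\ge1$ and integers $n_i$, not all zero, with $\theta_i\in n_i\alpha+\frac1q\Z$.
\item[(R2)] There are $c>0$ and $\kappa\ge1$ such that $\operatorname{dist}(\sum k_i\theta_i,\Z)\ge c(\sum k_i)^{-\kappa}$ for all non-negative integers $k_i$, not all zero.
\end{itemize}
We show that under the projection condition, for \emph{every} $\omega$,
\begin{equation}\label{main}
\dim_H(K\cap L(\omega,x))=\dim_B(K\cap L(\omega,x))=s-1
\end{equation}
for almost every $x\in\pi_\omega K$ (Theorem \ref{alldir}). Condition (R2) holds for almost all angles, and this case overlaps with \cite{JS2}. The main case is (R1), which places no arithmetic restriction on $\alpha$ or on the ratios. It includes every homogeneous IFS with dense rotations and every Koch curve with an irrational angle. We have not been able to treat the remaining systems of angles; see Section \ref{remarks}.

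For homogeneous systems we go on to remove the exceptional set of $x$. Either some line through the interior of $\hK$ meets $K$ in a countable set, or \eqref{main} holds for \emph{every} line through the interior of $\hK$ (Theorem \ref{allline}). Thus merely excluding countable sections forces equality in the bound of Shmerkin and Wu on all these lines.

The idea is to follow a line down through the construction of $K$, choosing at random which small copy of $K$ to enter next. For Theorem \ref{alldir} the choices are arranged so that the position of the line within the current copy stays exactly uniformly distributed. No projected self-similar measure need then be absolutely continuous in the given direction. The direction of the line performs a random walk, which we steer so that it is rarely near the exceptional set of \cite{FJ}. For Theorem \ref{allline} the choices depend only on the approximate position of the line. An entropy inequality, adapted from Austin's argument, then shows that from any starting line the walk spends little time in any small set of lines.

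\section{Estimates for dimensions of sections using random codings}\label{sec2}

In this section we describe a way of constructing measures on almost all sections in a given direction at once, and give a criterion for them to have large dimension. The letters $C,c$ denote positive constants which may change from line to line and never depend on a direction.

For a word $w=i_1\ldots i_n$ let $f_w=f_{i_1}\circ\cdots\circ f_{i_n}$, with ratio $r_w$ and angle $\theta_w$. We call $t(w)=-\log r_w$ the \emph{duration} of $w$; it is comparable to the number of letters. Put $I_\omega=\pi_\omega\hK$ and $I_{\omega,w}=\pi_\omega f_w\hK$. As $s>1$, the set $\hK$ has interior points, so $c\le|I_\omega|\le C$. The endpoints of $I_\omega$ are Lipschitz in $\omega$. The \emph{descendant} of $L(\omega,x)$ given by $w$ is the line
\begin{equation}\label{desc}
f_w^{-1}L(\omega,x)=L\big(\omega-\theta_w,\ (x-\pi_\omega f_w(0))/r_w\big).
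\end{equation}
The change of variable in $x$ here maps $I_{\omega,w}$ onto $I_{\omega-\theta_w}$. Let $\cW_t$ be the set of words of duration at least $t$ having no proper prefix with this property. Then $\#\cW_t\le Ce^{st}$, and by OSC
\begin{equation}\label{osc}
\text{a disc of radius $e^{-t}$ meets at most $C$ of the sets $f_v\hK$, $v\in\cW_t$.}
\end{equation}

We assume the projection condition until the end of Section \ref{sec3}. It enters through the following lemma.

\begin{lemma}\label{fill}
Every interval $J\subset I_\omega$ is, up to null sets, a disjoint union of intervals $I_{\omega,w}$ with $w$ non-empty. These may be chosen so that the word $W$ whose interval contains a uniformly random point of $J$ satisfies
\[
\P\big(t(W)>t+\log(1/|J|)\big)\le Ce^{-ct}\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}
The midpoint of $J$ lies in $\pi_\omega K$, so it lies in some $I_{\omega,w}$ of length between $c|J|$ and $|J|/2$. This interval is contained in $J$. Remove it and repeat with the two intervals that remain, and so on. After $n$ rounds fewer than $2^n$ intervals have been removed, and the remainder has measure at most $(1-c)^n|J|$. The probability in question is therefore at most $(1-c)^n+C2^ne^{-t}$. Take $n=\lfloor t\rfloor$.
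\end{proof}

We refer to the choice of $W$ in this lemma as \emph{filling} $J$.

A \emph{step at} $\omega$ assigns to almost every $x\in I_\omega$, measurably, a probability distribution on a countable set of outcomes, each of which specifies a non-empty word $W$. We require that if $x$ is uniform on $I_\omega$ then, conditional on the outcome, $x$ is uniform on $I_{\omega,W}$. The symbols $\P$ and $\E$ include this averaging over $x$ unless we condition on $x$. A family of steps is \emph{tight} if $\P(t(W)>t)\le Ce^{-ct}$ uniformly over the family.

Suppose that a step is given for each direction. Starting from $L(\omega,x)$, take the step at $\omega$, pass to the descendant \eqref{desc}, take the step at the new direction, and continue. We obtain words $W_1,W_2,\ldots$ and lines $L(\omega_j,x_j)$. Given $x$, these lines form a Markov chain, and the infinite word $W_1W_2\ldots$ codes a random point $z\in K\cap L(\omega,x)$. On the other hand, given only the first $j$ outcomes, $x_j$ is uniform on $I_{\omega_j}$. So after averaging over $x$ the directions $\omega_j$ form a Markov chain on their own. Running this chain to an almost surely finite stopping time of the outcomes again gives a step.

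An outcome may designate an initial segment of $W$ as its \emph{block}. We write $b(W)$ for the duration of the block, with $b(W)=0$ if there is none. We call the step a \emph{$\sigma$-step} if, for all $x$ and $w$, the probability given $x$ that the block is $w$ is at most $r_w^\sigma$. A step without blocks is trivially a $\sigma$-step.

\begin{proposition}\label{crit}
For $0<\epsilon<1/6$ there is an integer $n_1$ with the following property. Let $\sigma>0$, and suppose that we have a tight family of $\sigma$-steps, one for each direction, all of whose blocks have at least $n_1$ letters. Suppose that for some $R>0$ and every starting direction,
\begin{equation}\label{epoch}
\E\sum_{j\le\tau}b(W_j)\ge(1-5\epsilon)\,\E\sum_{j\le\tau}t(W_j),
\end{equation}
where $\tau$ is the first $j$ with $t(W_1\ldots W_j)\ge R$. Then for every $\omega$ and almost every $x\in I_\omega$,
\[
\dim_H(K\cap L(\omega,x))\ge(1-6\epsilon)\sigma-\epsilon .
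\]
\end{proposition}

\begin{proof}
Cut the walk into successive epochs, each ending as soon as its duration reaches $R$. Let $T_i$ be the duration of the $i$th epoch and $A_i$ the total duration of its blocks. An epoch has boundedly many steps, so by tightness the $T_i$ have bounded second moments. By \eqref{epoch} and the strong law for martingales, almost surely
\[
\sum_{i\le n}\big(A_i-(1-5\epsilon)T_i\big)\ge-o(n)\quad\text{and}\quad T_n=o(n).
\]
Let $G_T$ be the event that, for all integers $t\ge T$, the prefix of $W_1W_2\ldots$ in $\cW_t$ contains complete blocks of total duration at least $(1-6\epsilon)t$. Since $T_i\ge R$, almost surely $G_T$ occurs for some $T$. So for almost every $x$ there is a $T$ with $\P(G_T\mid x)>0$.

Fix such $x$ and $T$. A word $v\in\cW_t$ has at most $Ct$ letters. If $n_1$ is large, there are at most $Ce^{\epsilon t}$ ways of marking in $v$ disjoint segments of at least $n_1$ letters each. Fix a marking of total duration at least $(1-6\epsilon)t$. Conditioning successively at the starts of the marked segments, we see that the probability given $x$ that they all occur as blocks is at most $e^{-\sigma(1-6\epsilon)t}$. By \eqref{osc}, the non-zero measure $\P(\{z\in\cdot\}\cap G_T\mid x)$ gives mass at most $Ce^{\epsilon t}e^{-\sigma(1-6\epsilon)t}$ to each disc of radius $e^{-t}$, $t\ge T$. The mass distribution principle completes the proof.
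\end{proof}

\section{Sections of self-similar sets in every direction}\label{sec3}

We now construct steps to which Proposition \ref{crit} applies. Assume (R1) or (R2). Fix $0<\epsilon<1/6$ with $\sigma:=s-1-3\epsilon>0$; constants may now depend on $\epsilon$. Under (R1) put $N(i_1\ldots i_n)=n_{i_1}+\cdots+n_{i_n}$, so that
\[
\theta_w\in N(w)\alpha+\tfrac1q\Z\quad\text{and}\quad|N(w)|\le Ct(w).
\]

The blocks will come from a homogeneous subsystem, obtained by the method of Peres and Shmerkin \cite{PS}.

\begin{lemma}\label{sub}
There is a set $\cA$ of words of equal length, with a common ratio $\rho$ and a common irrational angle, whose attractor $K'$ lies in the interior of $\hK$ and has $\dim_HK'>s-\epsilon$. Under (R1), after changing the signs of $\alpha$ and the $n_i$ if necessary, $N$ takes a constant value $N_0>0$ on $\cA$.

Moreover, there is $C_0$ with the following property. Divide each $I_\omega$ into $D\ge C_0\rho^{-n}$ equal cells, numbered from left to right. If $w\in\cA^n$ and the $j$th cell of $I_\omega$ meets $\pi_\omega f_wK'$, then the $j$th cell of $I_{\omega'}$ lies in $I_{\omega',w}$ whenever $|\omega'-\omega|\le\rho^n/C_0$.
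\end{lemma}

\begin{proof}
Since $s>1$, $K$ is not contained in $\partial\hK$, so $f_uK\subset\operatorname{int}\hK$ for some word $u$. Sort the words of length $k$ by the number of occurrences of each letter. One class has $\sum r_w^s\ge(k+1)^{-m}$. Form $\cA$ by prefixing $u$ to its members and, under (R1), appending a fixed letter if this is needed to make $N\ne0$. Then $\#\cA\cdot\rho^s\ge c(k+1)^{-m}$ and OSC holds, so $\dim_HK'\to s$ as $k\to\infty$. Under either hypothesis the common angle is irrational.

For the last statement, $f_w\hK$ contains the $c\rho^n$-neighbourhood of $f_wK'$. The cells have length at most $C\rho^n/C_0$, and both the cells and the projections of points of $K$ move by at most $C|\omega'-\omega|$ when the direction changes. So it is enough to take $C_0$ large.
\end{proof}

We always take $C_0\rho^{-n}\le D\le2C_0\rho^{-n}$. If $x$ lies in a cell $P\subset I_{\omega,w}$, where $w\in\cA^n$, the change of variable \eqref{desc} turns $P$ into an interval of length at least $c$. Filling that interval gives a word $v$, and we call $wv$ the \emph{completion} of $w$ in $P$. The intervals $I_{\omega,wv}$ tile $P$, and
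\begin{equation}\label{suffix}
\P(t(v)>t\mid P,w)\le Ce^{-ct}\quad\text{uniformly in }n.
\end{equation}

Under (R1) the direction of the walk could be held for long periods at unfavourable points of the orbit of $\alpha$. The next lemma shows that it can always be driven forwards. The proof uses a potential of the kind familiar for random walks in quasi-periodic environments; compare \cite{Sin}.

\begin{lemma}\label{drift}
Assume (R1). There are arbitrarily small $\lambda>0$ for which there is a tight family of steps, one for each direction, with $\E e^{-\lambda N(W)}\le\frac12$.
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform self-similar measure on $K'$. As $\dim_HK'>1$, it has finite $(1+2\gamma)$-energy for some $\gamma\in(0,\frac12)$. By the Fourier formula for the energy and polar coordinates (see \cite{Mat}), $\pi_\omega\mu$ has a density $g_\omega$ for almost all $\omega$, and the Sobolev norms satisfy
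\begin{equation}\label{sob}
\int_\T\|g_\omega\|_{H^\gamma}^2\,d\omega<\infty .
\end{equation}
Put $\beta=1/(1+2\gamma)$, and fix $\beta'\in(\beta,1)$ and an integer $a>3/(2\gamma)$. Let $M$ be a large integer and set
\[
n=\lceil M^{\beta'}\rceil,\qquad\lambda_0=1/(nN_0).
\]
Constants will be independent of $M$ until it is fixed.

\smallskip
\emph{Steps in most directions.} Suppose that $\|g_\omega\|_{H^\gamma}^2\le M$. Divide $I_\omega$ into $M^a$ equal intervals, and let $\bar g$ be the function obtained by averaging $g_\omega$ over each. Then
\[
\|g_\omega-\bar g\|_2^2\le CM^{1-2a\gamma}\le CM^{-2}.
\]
Let $S$ be the union of those intervals on which $\bar g\ge1/(2|I_\omega|)$, so that $\int_Sg_\omega\ge\frac12$. The Sobolev embedding gives $\|g_\omega\|_p\le CM^{1/2}$ for $p=2/(1-2\gamma)$, and H\"older's inequality then gives the first of the estimates
\[
\mathcal L(S)\ge cM^{-\beta},\qquad\mathcal L(S\setminus\pi_\omega K')\le CM^{-2}.
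\]
The second holds because $g_\omega$ vanishes off $\pi_\omega K'$.

Subdivide $I_\omega$ into $D$ cells, with $D$ a multiple of $M^a$. For $|\omega'-\omega|<\rho^n/C_0$ we transfer intervals and cells to $I_{\omega'}$ by their numbers, and define a step at $\omega'$ as follows.
\begin{itemize}
\item On a cell of $S$ that meets $\pi_\omega K'$, take a word of $\cA^n$ whose interval contains the cell, as provided by Lemma \ref{sub}, and complete it.
\item Fill each remaining cell of $S$.
\item Fill each of the $M^a$ intervals that is not in $S$.
\end{itemize}
The first case has probability at least $cM^{-\beta}$. In it, the conditional expectation of $e^{-\lambda_0N(W)}$ is at most $e^{-1}(1+C\lambda_0)\le\frac12$, by \eqref{suffix}. The second case has probability at most $CM^{-2}$, and the conditional expectation is at most $C$, by Lemma \ref{fill} and since $\lambda_0\log D\le C$. In the third case it is at most $1+C\lambda_0\log M$. As $\beta<\beta'$, for large $M$ we obtain
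\begin{equation}\label{goodstep}
\E e^{-\lambda_0N(W)}\le1-cM^{-\beta}+CM^{-2}+CM^{-\beta'}\log M\le1-cM^{-\beta}.
\end{equation}
By \eqref{sob}, such a step is available outside a closed set $B\subset\T$ of measure at most $C/M$. Enlarging $B$, we may suppose that $B+\frac1q=B$.

\smallskip
\emph{Steps in the other directions.} Since $N_0>0$, some letter $i$ has $n_i\ge1$. For $\omega\in B$ take $W=i$ on $I_{\omega,i}$, and fill the components of $I_\omega\setminus I_{\omega,i}$. By Lemma \ref{fill} these steps are tight. So there are $p_0>0$ and $C_1$, independent of $M$, with
\begin{equation}\label{badstep}
\P(W=i)\ge p_0,\qquad\E\big(|N(W)|e^{\lambda_0|N(W)|}\big)\le C_1 .
\end{equation}
Put $\Lambda=\max\{2,2C_1/p_0\}$.

\smallskip
\emph{The potential.} As $\beta'<1$, we may now fix $M$ so large that $\mathcal L(B)\log\Lambda$ is much smaller than $\lambda_0$. There is then a real trigonometric polynomial $\xi$ of period $1/q$ with
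\[
\xi\ge-\lambda_0\text{ on }\T,\qquad\xi\ge\log\Lambda\text{ on }B,\qquad\lambda:=-\int_\T\xi>0 .
\]
Note that $\lambda\le\lambda_0$. Since $\alpha$ is irrational, $\xi(\omega)=-\lambda+\phi(\omega)-\phi(\omega+\alpha)$ for a trigonometric polynomial $\phi$ of period $1/q$. Given a starting direction $\omega$, define for $k\in\Z$
\[
d(k)=\exp\big(-\lambda k+\phi(\omega-k\alpha)\big),\qquad U(k)=\sum_{j\ge k}d(j).
\]
Both $d(k)$ and $U(k)$ are comparable to $e^{-\lambda k}$, uniformly in $\omega$, and $d(k)/d(k-1)=\exp\xi(\omega-k\alpha)$. In particular $d(k)\ge e^{-\lambda_0}d(k-1)$ for all $k$. Summing geometric series, separately for $j>0$ and $j<0$, gives
\begin{equation}\label{geom}
U(k)-U(k+j)\ge d(k)\,\frac{1-e^{-\lambda_0j}}{1-e^{-\lambda_0}}\qquad(j\in\Z).
\end{equation}

Suppose that the word constructed so far has $N=k$, so that the current direction is $\omega-k\alpha$ modulo $1/q$. If it is outside $B$, then \eqref{goodstep} and \eqref{geom} give $U(k)-\E U(k+N(W))\ge cd(k)$. If it is in $B$, then $d(k)\ge\Lambda d(k-1)$. For $j<0$ we have $U(k+j)-U(k)\le|j|e^{\lambda_0|j|}d(k-1)$, and $U$ is decreasing, so by \eqref{badstep}
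\[
U(k)-\E U(k+N(W))\ge p_0d(k)-C_1d(k-1)\ge\tfrac12p_0d(k).
\]
In both cases $\E U(k+N(W))\le(1-c)U(k)$. Hence
\[
\E e^{-\lambda N(W_1\ldots W_j)}\le C(1-c)^j .
\]
For a sufficiently large fixed $j$, the compositions of $j$ steps form the required family.
\end{proof}

We now fix a tight family of \emph{basic steps}, which have no blocks. Under (R2) the basic step simply fills $I_\omega$. Under (R1) we take the steps of Lemma \ref{drift}, with $\lambda$ so small that the words $v$ in \eqref{suffix} satisfy $\E e^{\lambda|N(v)|}\le2$.

Steps with long blocks are supplied by the theorem of Falconer and Jin \cite[Section 4]{FJ}: \emph{if a plane IFS of similarities has dense rotations, satisfies OSC and has an attractor of dimension $s>1$, then \eqref{weak} holds for all $\omega$ outside a set of Hausdorff dimension $0$.} Let $E$ be this exceptional set for $K'$. Under (R1) we use only that $E$ is null, which is Marstrand's theorem.

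\begin{lemma}\label{rich}
Each $\omega\notin E$ has a neighbourhood on which there is a tight family of $\sigma$-steps, whose blocks have at least $n_1$ letters, such that
\begin{equation}\label{ratio}
\E\big(t(W)-b(W)\big)\le4\epsilon\,\E b(W).
\end{equation}
Under (R1) these steps also satisfy $\E e^{-\lambda N(W)}\le\frac34$.
\end{lemma}

\begin{proof}
The sections of $K'$ in direction $\omega$ have Hausdorff dimension greater than $\sigma$ for a set of $x$ of positive measure. So there are $n_0$ and a set $X\subset I_\omega$ of positive measure such that, for $n\ge n_0$, each $x\in X$ lies in $\pi_\omega f_wK'$ for at least $\rho^{-\sigma n}$ words $w\in\cA^n$. By the density theorem we may divide $I_\omega$ into $D_0$ equal intervals so that $X$ has density at least $1-\epsilon$ in one of them, say $J$.

Take $n\ge\max\{n_0,n_1\}$ large, and subdivide $I_\omega$ into $D$ cells, with $D$ a multiple of $D_0$. Call a cell of $J$ \emph{rich} if it meets $X$. Transfer these objects to $I_{\omega'}$ for $|\omega'-\omega|<\rho^n/C_0$, and let $Y$ be the closure of the complement in $I_{\omega'}$ of the rich cells. Define a step at $\omega'$ as follows.
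\begin{itemize}
\item If $x$ lies in a rich cell $P$, choose the block $w$ uniformly among the words of $\cA^n$ with $P\subset I_{\omega',w}$, and complete it in $P$.
\item If $x\in Y$, take basic steps, at least one, until the interval of the word constructed is contained in $Y$.
\end{itemize}
Conditional on either kind of outcome, $x$ is uniform on $I_{\omega',W}$. By Lemma \ref{sub} there are at least $\rho^{-\sigma n}$ choices for $w$, so this is a $\sigma$-step.

Suppose that $x\in Y$ and $t(W)>t$. One possibility is that a basic step begun by duration $t/2$ lasts longer than $t/2$; this has probability at most $Ce^{-ct}$. Otherwise the procedure failed to stop at a word of duration between $t/2$ and $t$, so $x$ is within $Ce^{-t/2}$ of a rich cell. Treating $x\notin J$ and $x\in J$ separately,
\[
\P(x\in Y,\ t(W)>t)\le Ce^{-ct}+\min\{\epsilon/D_0,\ CDe^{-t/2}\}.
\]
With \eqref{suffix}, this shows that the family is tight, and that
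\[
\E\big(t(W)-b(W)\big)\le C+\frac{2\epsilon}{D_0}\log D,\qquad\E b(W)\ge\frac{1-\epsilon}{D_0}\,n\log(1/\rho).
\]
Here $C$ is independent of $n$ and $\log D\le n\log(1/\rho)+C$, so \eqref{ratio} holds for large $n$.

Under (R1), $2^je^{-\lambda N}$ is a supermartingale along the basic steps $j=0,1,\ldots$. By optional stopping, the points of $Y$ contribute at most $\frac12$ to $\E e^{-\lambda N(W)}$. The rich cells contribute at most $2e^{-\lambda nN_0}$, which is less than $\frac14$ for large $n$.
\end{proof}

\begin{theorem}\label{alldir}
Let $\mathcal I$ satisfy OSC, the projection condition, and either (R1) or (R2), and let its attractor $K$ have dimension $s>1$. Then for every $\omega\in\T$,
\[
\dim_H(K\cap L(\omega,x))=\dim_B(K\cap L(\omega,x))=s-1
\]
for Lebesgue almost every $x\in\pi_\omega K$. In particular, every projection of $K$ is dimension conserving.
\end{theorem}

\begin{proof}
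For integers $j$, the number of $v\in\cW_j$ with $x\in I_{\omega,v}$ has integral at most $Ce^{(s-1)j}$ with respect to $x$. By the Borel--Cantelli lemma, almost every section has upper box dimension at most $s-1$.

For the lower bound, let $F$ be the complement of the union of the open neighbourhoods given by Lemma \ref{rich}. It is a compact subset of $E$, so it has dimension $0$. Given $\eta>0$, cover $F$ by finitely many open arcs $O_1,\ldots,O_l$ with $\sum|O_i|^{1/\kappa}\le\eta$, where we put $\kappa=1$ under (R1). Let $O$ be their union. Finitely many of the neighbourhoods cover $\T\setminus O$. Use their steps on $\T\setminus O$, and basic steps on $O$. This is a tight family of $\sigma$-steps.

Let $Z$ be the number of steps among $W_1,\ldots,W_\tau$ that are taken at directions in $O$, with $\tau$ as in Proposition \ref{crit}. We claim that for all large $R$ and every starting direction $\omega$,
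\begin{equation}\label{visits}
\E Z\le C\eta R,
\end{equation}
with $C$ independent of $\eta$. All these steps begin within the first $CR$ letters. Under (R2), two visits to $O_i$ are at least $c|O_i|^{-1/\kappa}$ letters apart. So $Z\le l+C\eta R$, which gives the claim.

Under (R1), each step counted by $Z$ begins at a word whose value of $N$ lies in
\[
\{k\in\Z:|k|\le CR,\ \omega-k\alpha\in O+\tfrac1q\Z\}.
\]
The rotation by $\alpha$ equidistributes uniformly in the starting point, so this set has at most $C\eta R$ elements for large $R$. Every step satisfies $\E e^{-\lambda N(W)}\le\frac34$. Thus, once $N$ has taken the value $k$, the probability that it equals $k$ after $j$ further steps is at most $(\frac34)^j$. The expected number of steps begun at any one value of $N$ is therefore at most $4$, and \eqref{visits} follows.

Basic steps have bounded expected duration, and the other steps satisfy \eqref{ratio}. The event $\{j\le\tau\}$ is determined by the first $j-1$ outcomes, so
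\[
\E\sum_{j\le\tau}\big(t(W_j)-b(W_j)\big)\le4\epsilon\,\E\sum_{j\le\tau}t(W_j)+C\eta R .
\]
Choose $\eta$ so that $C\eta\le\epsilon$. Since $\sum_{j\le\tau}t(W_j)\ge R$, we obtain \eqref{epoch}. By Proposition \ref{crit}, almost every section in direction $\omega$ over $I_\omega$ has Hausdorff dimension at least $(1-6\epsilon)(s-1-3\epsilon)-\epsilon$. Now let $\epsilon\to0$ along a sequence.
\end{proof}

\section{Sections by individual lines}\label{sec4}

In this section $\mathcal I$ is homogeneous, with ratio $r$ and irrational angle $\theta$. We identify $L(\omega,x)$ with the point $\ell=(\omega,x)$ of $\T\times\R$ and define its \emph{depth} to be $\operatorname{dist}(x,\R\setminus I_\omega)$. This is a Lipschitz function, positive exactly for the lines that meet $\operatorname{int}\hK$. Descendants given by words of length $k$ are said to be of \emph{generation} $k$, and are counted with multiplicity. We consider the following \emph{branching condition}:
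\begin{itemize}
\item[(B)] every line of positive depth has two descendants of positive depth in some generation.
\end{itemize}
It implies the projection condition, since a line of positive depth then has descendants meeting $\hK$ in every generation.

We first find a compact family of lines in which branching can be continued for ever. Such families play the role of the recurrent compact sets of Moreira and Yoccoz \cite{MY}.

\begin{lemma}\label{deep}
Assume (B). There are $c_1>0$ and $k_0$ such that a line of depth $y>0$ has at least two descendants of depth at least $2c_1$ in every generation $k\ge k_0+\log y/\log r$.
\end{lemma}

\begin{proof}
Let $y_0=\frac12r\min_\omega|I_\omega|$. Each endpoint of $I_\omega$ is an endpoint of some $I_{\omega,i}$, so a line of depth $y\in(0,y_0)$ has a first generation descendant of depth $y/r$. Hence any line of depth $y>0$ has a descendant of depth at least $y_0$ within $C+\log y/\log r$ generations.

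With (B), it follows that each line of depth at least $y_0/2$ has two descendants of depth greater than $y_0/2$, given by words neither of which is a prefix of the other. The same words serve for nearby lines, so by compactness their lengths may be bounded by some $k_1$. Repeating, we obtain two infinite words, differing within their first $k_1$ letters, along which the depth exceeds $y_0/2$ at least once in every $k_1$ generations. Since $I_{\omega,i}\subset I_\omega$, the depth of a line is at least $r$ times that of any first generation descendant. So along these words the depth never falls below $2c_1:=r^{k_1}y_0/2$.
\end{proof}

For $0<\sigma<s-1$, call a line \emph{$k$-rich} if it has at least $r^{-\sigma k}$ descendants of generation $k$ and depth at least $2c_1$.

\begin{lemma}\label{most}
Assume (B). The set of lines of positive depth that are not $k$-rich has area tending to $0$ as $k\to\infty$.
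\end{lemma}

\begin{proof}
Take $\beta>0$ with $(1-\beta)(s-1-\beta/4)>\sigma$, and let $n=\lfloor(1-\beta)k\rfloor$. By Theorem \ref{alldir} and Fubini's theorem, outside a set of area $o(1)$ a line of positive depth meets $f_wK$ for at least $r^{-(s-1-\beta/4)n}$ words $w$ of length $n$. The number of these words that give a descendant of depth less than $r^{\beta n/2}$ has integral at most $Cr^{-sn}r^nr^{\beta n/2}$. By Markov's inequality they account for at most half the words, outside a further set of area $o(1)$. For large $k$, Lemma \ref{deep} extends each of the other words to one of length $k$ giving depth at least $2c_1$.
\end{proof}

Let $\cU$ be the compact set of lines of depth at least $c_1$. Fix $k$ and put $\delta=r^k$. Partition $\T\times\R$ by a grid of squares of side $1/D$. Suppose that to each square $P$ meeting $\cU$ we have assigned a set $\cB_P$ of at least two words of length $k$, each of which takes every line of $P$ to a descendant in $\cU$. This defines a walk on $\cU$: if $P_j$ is the square containing $\ell_j=(\omega_j,x_j)$, choose $w_j$ uniformly from $\cB_{P_j}$, and let $\ell_{j+1}$ be the corresponding descendant.

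Consider the law of $(\ell_{i+j},P_{i+j},w_{i+j})_{j\ge0}$ with $i$ uniform in $\{0,\ldots,M-1\}$. A \emph{limit walk} is a weak limit of such laws along a sequence $M\to\infty$, where the starting line may vary with $M$. Averaging along a section in this way goes back to Furstenberg \cite{Fur70}. A limit walk is stationary. It also inherits the following properties, which are preserved by weak limits:
\begin{itemize}
\item $\ell_j\in\cU\cap\overline{P_j}$, and $\ell_{j+1}$ is the descendant of $\ell_j$ given by $w_j$;
\item conditional on $\ell_0,P_0,w_0,\ldots,w_{j-1},P_j$, the word $w_j$ is uniform on $\cB_{P_j}$.
\end{itemize}
As $\omega_{j+1}=\omega_j-k\theta$, stationarity forces $\omega_0$ to be uniform on $\T$.

The next proposition says that, whatever the starting lines, $P_0$ is spread over essentially all of the roughly $1/\delta$ intervals of length $\delta$. We write $H$ for Shannon entropy. Inequalities \eqref{indep} and \eqref{bush} are adapted from Austin \cite{Aus}, who used such estimates to bound sections from above.

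\begin{proposition}\label{entropy}
Every limit walk satisfies $H(P_0\mid\omega_0)\ge\log(1/\delta)$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $k$. Write $W=W^n=w_0\ldots w_{n-1}$ and $h=\E\log\#\cB_{P_0}$. By the chain rule and stationarity, and since $\omega_j$ and $\omega_0$ determine each other,
\begin{equation}\label{chain}
H(W\mid\ell_0)\ge nh,\qquad H(W\mid\omega_0)\le nH(P_0\mid\omega_0)+nh .
\end{equation}

We claim that
\begin{equation}\label{indep}
H(W^n)-H(W^n\mid\omega_0)=o(n).
\end{equation}
Let $h_0=\lim H(W^n)/n$. For fixed $n$, partition $\T$ into finitely many arcs so that $H(W^n\mid\zeta(\omega_0))\le H(W^n\mid\omega_0)+1$, where $\zeta(\omega)$ is the arc containing $\omega$. The sequence $\zeta(\omega_0),\zeta(\omega_n),\ldots,\zeta(\omega_{(l-1)n})$ takes $O(l)$ values. Hence
\[
H(W^{ln})\le O(\log l)+l\big(H(W^n\mid\omega_0)+1\big).
\]
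Letting $l\to\infty$ gives $nh_0\le H(W^n\mid\omega_0)+1$, and \eqref{indep} follows.

Now let $W'$ be a copy of $W$, conditionally independent of it given $\ell_0$. Fix $z_0\in K$ and put $z=f_W(z_0)$ and $z'=f_{W'}(z_0)$. Both points are within $C\delta^n$ of $\ell_0$, so $|\pi_{\omega_0}(z-z')|\le C\delta^n$. Divide $\T$ into $\lceil\delta^{-n}\rceil$ equal arcs and let $\Theta$ be the one containing $\omega_0$. Given $W$ and $W'$, there are at most $C/\max\{|z-z'|,\delta^n\}$ possibilities for $\Theta$.

Given $\ell_0$ and $W$, any particular value of the first $j$ words of $W'$ has probability at most $2^{-j}$. So \eqref{osc} gives $\P(|z-z'|\le\delta^j)\le C2^{-j}$ for $j\le n$. It follows that $H(\Theta\mid W,W')\le C$. Also $H(\Theta\mid W)\ge n\log(1/\delta)-o(n)$, by \eqref{indep} and the uniformity of $\omega_0$. Finally $H(W'\mid W,\Theta)\ge H(W'\mid W,\ell_0)\ge nh$, by \eqref{chain}. Therefore
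\begin{equation}\label{bush}
\begin{split}
H(W)\ge H(W'\mid W)&=H(\Theta\mid W)-H(\Theta\mid W,W')+H(W'\mid W,\Theta)\\
&\ge n\log(1/\delta)+nh-o(n).
\end{split}
\end{equation}
On the other hand, \eqref{chain} and \eqref{indep} give $H(W)\le nH(P_0\mid\omega_0)+nh+o(n)$. Compare the two bounds and let $n\to\infty$.
\end{proof}

For the upper bound in the next theorem we quote Shmerkin \cite[Section 8]{Sh}; see also Wu \cite[Theorem 1.6]{Wu}. \emph{If a homogeneous plane IFS with irrational angle satisfies OSC and has an attractor $K$ of dimension $s>1$, then $\overline{\dim}_B(K\cap L)\le s-1$ for every line $L$.}

\begin{theorem}\label{allline}
Let $K$ be the attractor of the IFS $\{rR_\theta\cdot+a_i\}_{i=1}^m$, with $\theta$ irrational and OSC satisfied, and suppose that $s=\dim_HK>1$. The following are equivalent:
\begin{itemize}
\item[(i)] every line that meets the interior of $\hK$ meets $K$ in an uncountable set;
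\item[(ii)] the branching condition (B) holds;
\item[(iii)] every line $L$ that meets the interior of $\hK$ satisfies
\[
\dim_H(K\cap L)=\dim_B(K\cap L)=s-1 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i).

To see that (i) implies (ii), note first that a supporting line of $\hK$ meets $K$ in a finite set. Indeed, a point $\sum_{j\ge0}r^jR_{j\theta}a_{i_j}$ maximises $\pi_\omega$ only if each $i_j$ maximises $\pi_{\omega-j\theta}(a_i)$. The $a_i$ are distinct by OSC, so ties occur in only finitely many directions, and hence for only finitely many $j$. Consequently, for any line $L$, only countably many points of $K\cap L$ have a coding along which some descendant of $L$ has depth $0$. If $K\cap L$ is uncountable, the codings of two of the remaining points give the descendants required by (B).

Now assume (ii). By the upper bound just quoted, we need only bound the Hausdorff dimension from below. Fix $0<\sigma<s-1$ and $\epsilon>0$. Let $k$ be large and $\delta=r^k$. Choose an integer $D$ with $C_2/\delta\le D\le2C_2/\delta$. By \eqref{desc}, we may take $C_2$, independently of $k$, so large that a word of length $k$ takes any two lines in the same square to descendants whose depths differ by at most $c_1$.

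Call a square that meets $\cU$ \emph{rich} if it contains a $k$-rich line, and \emph{poor} otherwise. For a rich square $P$, let $\cB_P$ consist of $\lceil\delta^{-\sigma}\rceil$ words taking such a line to depth at least $2c_1$. For a poor square, let $\cB_P$ consist of two words given by Lemma \ref{deep} for a line of $P\cap\cU$. This defines a walk on $\cU$ as above.

For large $k$ the poor squares consist of lines of positive depth. By Lemma \ref{most} their total area is at most $\eta_k$, where $0<\eta_k\to0$. In the column of squares over $\omega$, at most $CD$ meet $\cU$. If $p(\omega)$ of them are poor, then $\int p(\omega)\,d\omega\le\eta_kD$.

Take any limit walk and let $\varphi=\P(P_0\text{ is poor})$. Give weight $1$ to the rich squares and $1/\eta_k$ to the poor ones. Conditionally on $\omega_0$, the entropy of $P_0$ plus the mean logarithm of its weight is at most the logarithm of the total weight of the column. By Jensen's inequality,
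\[
H(P_0\mid\omega_0)+\varphi\log(1/\eta_k)\le\int_\T\log\big(CD+p(\omega)/\eta_k\big)\,d\omega\le\log(1/\delta)+C,
\]
with $C$ independent of $k$. Proposition \ref{entropy} now gives $\varphi\le C/\log(1/\eta_k)$. Fix $k$ so that this is less than $\epsilon$.

By compactness there is an $M$ such that, for \emph{every} starting line in $\cU$, the expected number of poor squares among $P_0,\ldots,P_{M-1}$ is at most $\epsilon M$. Otherwise some limit walk would have $\varphi\ge\epsilon$. Thus, for every starting line,
\[
H(w_0\ldots w_{M-1})=\sum_{j<M}\E\log\#\cB_{P_j}\ge(1-\epsilon)M\sigma\log(1/\delta).
\]
So every line of $\cU$ has at least $r^{-(1-\epsilon)\sigma kM}$ descendants of generation $kM$ in $\cU$. Choosing among these uniformly and repeating gives a measure on the section of $K$ by the line. By \eqref{osc} and the mass distribution principle, that section has Hausdorff dimension at least $(1-\epsilon)\sigma$. Letting $\epsilon\to0$ and $\sigma\to s-1$ proves (iii) for lines of $\cU$. Finally, by Lemma \ref{deep} every line of positive depth has a descendant in $\cU$, so its section contains a similar copy of the section by a line of $\cU$.
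\end{proof}

\section{Further remarks}\label{remarks}

\noindent 1. Here is an example satisfying Theorem \ref{allline}. The Gosper island $T\subset\mathbb C$ is the attractor of the seven maps $z\mapsto(z+e)/\tau$, where $\tau=(5+i\sqrt3)/2$ and $e$ is $0$ or a sixth root of unity. The argument of $\tau$ is an irrational multiple of $\pi$. It is well known that $T$ is a topological disc with the central copy $T/\tau$ in its interior. Omitting the central map gives a carpet $K\supset\partial T$ of dimension $2\log6/\log7$, with the same convex hull as $T$.

A line through the interior of this hull meets the interior of $T$, so it contains a segment in $T$ with distinct endpoints on $\partial T$. In each generation, each endpoint lies in a copy of $T$ that contains infinitely many points of the segment. The word of this copy omits the central letter, since the copy meets $\partial T$. The line does not support the copy, since supporting lines meet it in finite sets. Hence (B) holds, and every such line meets $K$ in a set of dimension $2\log6/\log7-1$.
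\medskip

\noindent 2. In Theorem \ref{alldir}, `almost every' cannot be replaced by `every', even for lines through the interior of $\hK$. Take the Koch curve given by four maps of ratio $1/(2+2\cos\psi)$ that rotate through $0,\psi,-\psi,0$, where $0<\psi<\pi/2$ and $\psi/\pi$ is irrational. It is connected and satisfies (R1), so the theorem applies in every direction. However, the two maps without rotation generate a subset of a line, of dimension $s/2>s-1$, and copies of this subset lie in the interior of $\hK$.
\medskip

\noindent 3. The questions of Falconer and Jin remain open for systems with two or more rationally independent angles that fail (R2). Our hypotheses on the angles serve only to keep the direction of the walk away from a compact set of dimension $0$ for most of the time. Some argument is needed here, since for suitable independent angles an infinite sequence of the corresponding rotations can keep a point inside such a set \cite{Kat}. It would also be interesting to know whether the lower bound in Theorem \ref{allline} holds for every system satisfying (B) and (R2).

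\end{document}
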